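\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rks}[prop]{Remarks}
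\newtheorem{qn}[prop]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Lefschetz classes on degenerating abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that polynomials in divisor classes are preserved by direct images under all morphisms of abelian schemes. Once the boundary strata are adjoined, the same holds for all morphisms of toroidal degenerations of abelian varieties, in any torus rank and any characteristic. For the projection to the base, we compute the direct image by an integral over a real torus. This extends Kahn's category of Chow-Lefschetz motives to a base, and proves a conjecture of Bae, Feusi, Iribar L\'opez and Molcho.
\end{abstract}
\keywords{Abelian varieties, divisors, toroidal degenerations}
\subjclass[2020]{14K05, 14C15, 14D06}
\maketitle
\tableofcontents

\section*{Introduction}

For a regular scheme $X$, write $CH^*(X)$ for its Chow ring with rational coefficients and $L^*(X)$ for the subalgebra generated by divisor classes. Direct images rarely respect these subalgebras, but on abelian varieties they do. Milne proved this modulo homological equivalence \cite[Cor. 5.5]{milne}, and Kahn for rational equivalence over any field \cite[Th. 1]{kahn}. Their categories of Lefschetz motives rest on this fact, which suggests three questions.
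\begin{enumerate}
\item Does it hold for abelian schemes? The extension of the theory to a base is left open in \cite[Introduction]{kahn}.
\item Does it survive when the abelian varieties degenerate?
\item Can the direct images be computed?
\end{enumerate}
We answer all three. The first is the easiest.

\begin{Thm}\label{t1} Let $S$ be connected, smooth and quasi-projective over a field or a Dedekind ring, and let $f:A\to B$ be any $S$-morphism of abelian schemes. Then $f_*L^*(A)\subseteq L^*(B)$.
\end{Thm}

For the second, let $S$ be a smooth quasi-projective variety over an algebraically closed field $k$, with a simple normal crossing divisor $\partial S$. Consider abelian schemes over $S-\partial S$ with semi-stable reduction, and their \emph{toroidal models}: these are the projective families over $S$ given by Mumford's construction (Definition \ref{d1}). For $S$, or for a smooth model $X$, let $PP^*$ be the subalgebra of $CH^*$ generated by the boundary strata, and $\bar L^*$ the one generated by $L^*$ and $PP^*$. Our main result is:

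\begin{Thm}\label{t2} Let $f:X\to Y$ be any $S$-morphism between smooth toroidal models. Then
\[f_*\bar L^*(X)\subseteq \bar L^*(Y).\]
In particular, $f_*L^*(X)\subseteq L^*(Y)$ if the intersections of boundary components of $Y$ are connected or empty.
\end{Thm}

There is no condition on torus ranks, polarisations or the characteristic, and $f$ need not be flat. Neither the strata nor the toroidal hypothesis can be dropped (Remarks \ref{r1}).

Let us turn to the third question. Let $\pi:X\to S$ be a toroidal model of relative dimension $g$. For a Cartier divisor class $D$, put $\chi(D)=\deg(D^g)/g!$, computed on a general fibre. If $\chi(D)\ne0$, put
\[\tau(D)=\frac{\pi_*(D^{g+1})}{(g+1)!\,\chi(D)}\in CH^1(S).\]

\begin{Thm}\label{t3} a) If $\chi(D)\ne 0$, then
\[\pi_*e^D=\chi(D)\,e^{\tau(D)}\,\beta(D)\quad\text{with }\beta(D)\in PP^*(S).\]
b) Suppose that $\pi$ is flat with reduced fibres, and that $D$ is the class of a relatively ample line bundle with $\chi(D)$ invertible in $k$. Then $\beta(D)$ is the class of the piecewise power series
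\[v\mapsto\int_{M_\R/\Lambda}e^{-\epsilon_v(m)}\,dm\]
on the cone complex of $S$. Here $dm$ is the Haar probability measure, and $\epsilon_v$ is the periodic part of the Legendre transform of the convex function attached to $D$ (see \S\ref{s1.3}).
\end{Thm}

\begin{Cor}\label{c4} Let $X$ be a smooth toroidal model, and let $\theta\in CH^1(X)$ extend a relatively ample symmetric class which is trivial along the zero section. Then $\pi_*$ maps $PP^*(X)[\theta]$ into $PP^*(S)$.
\end{Cor}

For the universal family over a toroidal compactification of $\mathcal A_g$, this is Conjecture 1 of Bae, Feusi, Iribar L\'opez and Molcho \cite{bfim}. We obtain it over any algebraically closed field (\S\ref{s4.3}).

That paper is the closest earlier work. It treats principally polarised degenerations of torus rank at most one, by means of an extended Fourier transform. For compactified Jacobians, Bae, Molcho and Pixton showed that polynomials in divisors push forward into the tautological ring of $\overline{\mathcal M}_{g,n}$ \cite[Th. 1.1]{bmp}. The class of the zero section, which is a particular direct image, is studied in \cite{gz,mps,bfim}.

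Our proofs use no Fourier inversion. Theorem \ref{t3} comes from the theta group. It is classical that this group makes the bundle of theta functions projectively flat in the interior \cite{mum1,mb}. We show that it splits this bundle into monomial pieces at the boundary, so that the Chern classes behave like those of a toric vector bundle \cite{payne}. For Theorem \ref{t2} we also extend the Poincar\'e bundle so that it acquires no unwanted cohomology at the boundary. That computation is modelled on those of Mumford \cite[\S 13]{mum3} and Alexeev--Nakamura \cite{an}.

\section{Notation}

Except in \S\ref{s3}, $k$ is algebraically closed, of characteristic exponent $p$.

\subsection{Pairs} A \emph{pair} is a connected smooth quasi-projective $k$-variety $S$ with a simple normal crossing divisor $\partial S=\bigcup D_i$. We put $S^\circ=S-\partial S$. Morphisms of pairs send interior into interior. The \emph{strata} are the connected components of the intersections of the $D_i$.

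A stratum of codimension $c$ defines a cone $\R_{\ge0}^c$, and these cones form the cone complex of $S$. A piecewise polynomial function on this complex has a class in $CH^*(S)$. This defines a ring homomorphism with image $PP^*(S)$, which commutes with pull-backs and sends the coordinate of the $i$-th ray to $[D_i]$ (see \cite{mps}). Thus $PP^*$ and $\bar L^*$ are preserved by pull-backs.

A \emph{log modification} is a projective morphism given by a subdivision of the cone complex. Every toroidal variety below has a log modification which is a pair with connected or empty intersections of boundary components \cite{kkms,niziol}. For such a pair, $PP^*$ is generated by boundary divisors and $\bar L^*=L^*$.

A morphism of pairs $u:S'\to S$ is an \emph{admissible alteration} if it is proper and surjective, $u^{-1}(S^\circ)=S'^\circ$ is finite over $S^\circ$, and $u$ maps strata onto strata and is injective on each cone. These conditions are stable under composition. They hold for:
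\begin{itemize}
\item log modifications;
\item Kawamata covers \cite[3.19]{ev} and Frobenius morphisms, with $\partial S'=u^{-1}(\partial S)$;
\item toroidal resolutions of the normalisation of $S$ in a tame \'etale cover of $S^\circ$, by Abhyankar's lemma.
\end{itemize}

\subsection{Toroidal models} We recall the theory of \cite{mum2} and \cite[Ch. II, III, VI.1]{fc}. Let $G$ be a semi-abelian scheme over a pair $S$, whose restriction $A$ to $S^\circ$ is abelian. Let $s\in S(k)$ and $R=\hat\sO_{S,s}$. Let $t_1,\dots,t_c$ be equations of the $D_i$ through $s$, and put $t=\prod t_i$ and $\sigma=\R^c_{\ge0}$.

Over $R$ there is an extension
\[0\to T\to\tilde G\xrightarrow{\rho}E\to0\]
of an abelian scheme by a split torus, with the same formal completion as $G$. There is also a period lattice $\Lambda\subset\tilde G(R[1/t])$, which maps into $E(R)$. These data are functorial in $A$ and commute with base change. Let $M$ and $N$ be the character and cocharacter groups of $T$, and write $\rho_*\sO_{\tilde G}=\bigoplus_{m\in M}\sO_m$. The orders of the periods along the $t_i$ define maps $b_v:\Lambda\to N_\R$, linear in $v\in\sigma$. For $v$ interior, $b_v$ identifies $\Lambda$ with a lattice of $N_\R$.

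A \emph{trait} centred at $s$ is a local $k$-homomorphism $R\to\sO=k[[z]]$ which does not kill $t$. Its \emph{type} is $v=(\ord t_i)$. With $K=k((z))$, one has
\[A(K)=\tilde G(K)/\Lambda,\qquad \tilde G(K)/\tilde G(\sO)=N.\]
We write $A^1(K)\subset A(K)$ for the kernel of $\tilde G(\sO)\to\tilde G(k)$.

The group $\Lambda$ acts by translations on
\[C=\{(v,x)\in\sigma\times N_\R\mid x\in b_v(\Lambda_\R)\}.\]
Let $\Sigma$ be an invariant rational fan with support $C$ and finitely many orbits. It defines a relative torus embedding over $E$. The chart of a cone $\gamma$ is the spectrum of the algebra spanned by the $t^a\sO_m$ such that $\langle a,v\rangle+\langle m,x\rangle\ge0$ on $\gamma$. Let $\hat X_\Sigma$ be the formal completion of this torus embedding along its closed fibre.

\begin{defn}\label{d1} A \emph{toroidal model} of $A$ is a normal projective $S$-scheme $\pi:X\to S$, containing $A=\pi^{-1}(S^\circ)$ as a dense open subset, with the following property. For each $s$, the completion of $X$ along $X_s$ is isomorphic to some $\hat X_\Sigma/\Lambda$, compatibly with $A(K)=\tilde G(K)/\Lambda$ for all traits. The model is \emph{smooth} if $(X,X-A)$ is a pair. It is \emph{saturated} if $\pi$ is flat with reduced fibres.
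\end{defn}

For the construction of such models, see \cite[VI.1]{fc} and \cite{kkn}. Their combinatorial data are locally constant along the open strata of $S$.

\subsection{Line bundles}\label{s1.3} Let $\phi$ be a function on $C$ which is integral linear on the cones. It defines a line bundle $\sO(\phi)$, spanned on the chart of $\gamma$ by the $t^a\sO_m$ such that $\langle a,v\rangle+\langle m,x\rangle+\phi(v,x)\ge0$ on $\gamma$. Put $\phi_v=\phi(v,-)$, for $v$ interior to $\sigma$.

Let $\sL$ be a line bundle on $X$ which is relatively ample on $A$. We use the following description \cite[II.5--6, III.5, VI.1]{fc}.

The pull-back of $\sL$ to $\hat X_\Sigma$ is $\rho^*\sM\otimes\sO(\phi)$, with $\sM$ ample on $E$. An element $\lambda\in\Lambda$ acts on it, shifting $T$-weights by some $m_\lambda\in M$. The map $\lambda\mapsto m_\lambda$ identifies $\Lambda$ with a subgroup of finite index in $M$. If $\chi(\sL)=1$, then $\Lambda=M$ and $\sM$ defines a principal polarisation. The form $\langle m_\lambda,b_v\mu\rangle$ is symmetric and positive definite, and
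\begin{equation}\label{e1}
\phi_v(x+b_v\lambda)=\phi_v(x)+\langle m_\lambda,x\rangle+a_v(\lambda)
\end{equation}
with $a_v(\lambda)$ linear in $v$. Hence $\phi_v$ is the sum of a periodic function and a quadratic polynomial $q_v$ satisfying \eqref{e1}. The polynomial $q_v$ is unique up to a constant.

Sections of $\sL$ over $R[1/t]$, or over $K$, are $\Lambda$-invariant series $\theta=\sum\theta_m$, with $\theta_m$ a section of $\sM\otimes\sO_m$. The monomial valuation attached to $(v,x)$ takes on $\theta$ the value
\begin{equation}\label{e2}
\phi_v(x)+\min_m\,(\ord\theta_m+\langle m,x\rangle).
\end{equation}
Here $\ord$ is the order for the monomial valuation $v$ of $R$, or the $z$-adic order.

Write $\phi_v^*(m)=\max_x(\langle m,x\rangle-\phi_v(x))$ for the Legendre transform. By \eqref{e1}, the function
\[\epsilon_v=\phi_v^*-q_v^*\]
on $M_\R$ is $\Lambda$-periodic. We fix the constant in $q_v$ so that $\epsilon_v$ has mean zero.

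If $X$ is saturated and $\sL$ is relatively ample on $X$, then $\epsilon_v(m)$ is linear in $v$. Indeed, $\phi_v$ is convex, and its vertices move linearly with $v$ while its slopes stay fixed. So $\phi_v^*(m)$ is linear in $v$, and so is $q_v^*(m)-q_v^*(0)$ by \eqref{e1}.

\section{Technical lemmas}

\begin{lemma}\label{l1} If $u:S'\to S$ is an admissible alteration, then $u_*PP^*(S')\subseteq PP^*(S)$.
\end{lemma}

\begin{proof} (Compare \cite{mps} for log modifications.) By the excess intersection formula, $PP^*(S')$ is spanned by products of a stratum and of boundary divisors. Let $Z$ be a stratum and $D'$ a boundary component. If $Z\not\subset D'$, then $D'\cdot[Z]$ is a sum of strata. If $Z\subset D'$, injectivity on cones provides a boundary $\Q$-divisor $D$ of $S$ such that $u^*D-D'$ has no component containing $Z$. Then $D'\cdot[Z]-u^*D\cdot[Z]$ is a combination of strata.

Thus the strata generate $PP^*(S')$ as a module over $PP^*(S)$. Since $u_*[Z]$ is a multiple of a stratum, the projection formula concludes the proof.
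\end{proof}

\begin{lemma}\label{l2} Let $X,Y$ be toroidal models of $A,B$.

a) Log modifications of $X$ are models. The normalised main component of $X\times_SY$ is a model of $A\times B$. For a morphism of pairs $S'\to S$, the normalised main component $X_{S'}$ of $X\times_SS'$ is a model over $S'$.

b) The dual abelian scheme $A^\vee$ has a model.

c) Every homomorphism $h:A\to B$ extends to a morphism from a log modification of $X$ to $Y$.

d) The group $G(R)$ acts on $X_R$, extending translations.
\end{lemma}

\begin{proof} In b), take the normalisation of $X$ in an isogeny $A^\vee\to A$. In c), take the normalised closure of the graph. All the schemes in a)--c) are then normal and projective, and normalisation commutes with completion.

By functoriality of the uniformisation, their completions are given by the corresponding operations on torus embeddings. In a), the fans are a refinement of $\Sigma$, a fibre product over $\sigma$, and the inverse image of $\Sigma$. In b), we keep the fan and change the lattices. In c), the cones are the $\gamma\cap h^{-1}(\gamma')$, with $\gamma'$ in the fan of $Y$.

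For d), $G(R)=\tilde G(R)$ acts on $\hat X_\Sigma/\Lambda$, and these automorphisms algebraise.
\end{proof}

For a pair $S'$ over $S$, let $A(S')^{\log}$ be the set of points of $A(S'^\circ)$ which extend to a morphism from a log modification of $S'$ to $X$. Monomial ideals pull back to monomial ideals. So, by a) and c), this set is a \emph{subgroup}, independent of $X$ and functorial in $A$.

\begin{lemma}\label{l3} There is an admissible alteration $S'\to S$ such that $X_{S'}$ is saturated. The ordinary base change of a saturated model, to a pair or to a trait, is normal.
\end{lemma}

\begin{proof} We follow \cite[\S\S 4--5]{ak}. Subdivide the cone complex of $S$ so that the image of each cone of $X$ is a union of cones. After base change, each cone of $\Sigma$ maps onto a face of $\sigma$. Then $\pi$ is equidimensional with Cohen--Macaulay source, hence flat.

Next, pass to a cover ramified to a sufficiently divisible order along each $D_i$. For this we use a Kawamata cover, followed by a power of Frobenius if $p>1$. The rays of $\Sigma$ then have integral generators lying over the basis vectors of $\sigma$, so the fibres are reduced. The last claim follows from Serre's criterion.
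\end{proof}

\begin{lemma}\label{l4} Suppose that $A$ has a model, and a relatively ample line bundle with $\chi=1$. Then there are a smooth model $X$ and $\sL\in\Pic X$, relatively ample on $A$ with $\chi(\sL)=1$, such that all the functions $\phi_v$ are convex.
\end{lemma}

\begin{proof} Let $\Theta\subset A$ be the theta divisor of the given bundle, and $\bar\Theta$ its closure in a smooth model. The values of monomial valuations on $\bar\Theta$ define a function on the cone complex, which is concave and piecewise linear on each cone. Pass to a smooth log modification on whose cones this function is linear. All monomial valuations then vanish on the new closure $\bar\Theta$.

Take $\sL=\sO(\bar\Theta)$, with its canonical section $\theta$. Since \eqref{e2} is zero, $\phi_v$ is a maximum of affine functions.
\end{proof}

\section{Abelian schemes; proof of Theorem \ref{t1}}\label{s3}

Let $\pi:A\to S$ have relative dimension $g$. It is projective, as $S$ is normal. Let $d$ be the class of a relatively ample symmetric line bundle, trivial along the zero section. Multiplication by $n$ has degree $n^{2g}$, so
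\[n^{2g}\pi_*d^j=\pi_*[n]^*d^j=n^{2j}\pi_*d^j.\]
Hence
\begin{equation}\label{e3}
\pi_*d^j=0\quad (j\ne g),\qquad \pi_*e^d=\chi(d).
\end{equation}

Let $\xi\in A^\vee(S)$, viewed as a divisor class on $A$. Some multiple $r\xi$, with $r>0$, is the image of a section $a\in A(S)$ under the polarisation defined by $d$. Translation by $na$ transforms $d$ into $d+nr\xi+n^2\pi^*a^*d$. Translations do not affect $\pi_*$, so
\[\pi_*e^{d+nr\xi}=\chi(d)\,e^{-n^2a^*d}\qquad(n\in\Z).\]
Both sides are polynomial in $n$, so the formula holds for $n\in\Q$.

A relatively ample class $D$ has a positive multiple of the form $d+\xi+\pi^*c$. Therefore $\pi_*D^j\in L^*(S)$ for all $j$. The powers of such classes span $L^*(A)$, whence
\begin{equation}\label{e4}
\pi_*L^*(A)\subseteq L^*(S).
\end{equation}

Let $B$ have relative dimension $h$, and let $P$ be the Poincar\'e bundle on $B^\vee\times_SB$. Then $Rp_{2*}P$ is a line bundle on the zero section, placed in degree $h$ \cite[\S 13]{mum3}, \cite{dm}. Riemann--Roch gives
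\[(-1)^h[0]=p_{2*}(c_1(P)^{2h})/(2h)!.\]
So $[0]\in L^*(B)$, by \eqref{e4} over the base $B$.

The graph $\Gamma_f$ is the inverse image of the zero section under the smooth map $(x,y)\mapsto y-f(x)$. Hence $[\Gamma_f]\in L^*(A\times_SB)$. Finally $f_*\alpha=p_{2*}(p_1^*\alpha\cdot[\Gamma_f])$, and we apply \eqref{e4} over $B$ once more.\qed

\begin{cor} The groups $L^*(A\times_SB)$ define a rigid pseudo-abelian $\otimes$-subcategory $\mathbf{LMot}(S)$ of the category of relative Chow motives over $S$. It contains the graphs of all morphisms of abelian schemes and the Deninger--Murre projectors.
\end{cor}

\begin{proof} By Theorem \ref{t1}, these groups are stable under composition and contain the graphs. The diagonals provide duals, and the projectors of \cite{dm} are linear combinations of the graphs of the $[n]$.
\end{proof}

\section{Proofs of Theorem \ref{t3} and Corollary \ref{c4}}

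\subsection{The bundle of theta functions}

\begin{prop}\label{p1} Let $X$ be a saturated model. Let $\sL$ be relatively ample on $X$, with $R^i\pi_*\sL=0$ for $i>0$ and with $\chi=\chi(\sL)$ prime to $p$. Put $V=\pi_*\sL$. Then $\ch(V)e^{-c_1(V)/\chi}$ belongs to $PP^*(S)$. More precisely, it is the class of
\begin{equation}\label{e5}
v\mapsto\frac{\chi}{[M:\Lambda]}\sum_{m\in M/\Lambda}e^{\bar\epsilon_v-\epsilon_v(m)},
\end{equation}
where $\bar\epsilon_v$ is the average of $\epsilon_v$ over $M/\Lambda$.
\end{prop}

\begin{proof} The sheaf $V$ is locally free of rank $\chi$, and its formation commutes with base change. For an admissible alteration $u$ we have $u_*u^*=\deg u$. By Lemmas \ref{l1} and \ref{l3}, we may therefore replace $S$ by an admissible alteration. We may also twist $\sL$ by a line bundle from $S$.

\emph{Step 1: a frame in the interior.} Let $H\subset A$ be the kernel of the polarisation defined by $\sL$. It is \'etale of order $\chi^2$, and the theta group makes it act on $\bP(V)|_{S^\circ}$. Inertia acts unipotently on Tate modules, so $H$ becomes constant on a tame cover of $S^\circ$.

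On this cover, $\bP(V)$ is \'etale-locally isomorphic, with its $H$-action, to $\bP(V_0)$. Here $V_0$ is the Schr\"odinger representation over $k$ \cite[\S 1]{mum1}, \cite[Ch. V]{mb}. The equivariant isomorphisms form a torsor under $H$, which is again tame. After an admissible alteration and a twist, we may thus assume that
\[V|_{S^\circ}=V_0\otimes_k\sO_{S^\circ},\]
and that the theta group acts by constant matrices, up to scalars.

\emph{Step 2: local splitting.} Fix $s\in S(k)$. By the orthogonality theorem \cite[Ch. IV]{mb}, the subgroups $H\cap T(R)\subseteq H\cap G(R)$ are each other's annihilators for the commutator pairing. Choose a Lagrangian subgroup $I$ between them.

Let $a\in I$. By Lemma \ref{l2} d), the translation $t_a$ acts on $X_R$. We claim that $t_a^*\sL\simeq\sL$.

The bundle $t_a^*\sL\otimes\sL^{-1}$ is trivial over $R[1/t]$, so it comes from a divisor $\Delta$ supported on the boundary. Since $G_s$ is connected, $\Delta$ is numerically trivial on the closed fibre, hence on all fibres. By Zariski's lemma, over the generic point of each $D_i$ it is a multiple of the fibre. This multiple is an integer because the fibre is reduced. By flatness, every component of $\Delta$ dominates some $D_i$. So $\Delta$ is the divisor of a monomial in the $t_i$, which proves the claim.

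The isomorphisms $t_a^*\sL\simeq\sL$ commute, as $I$ is isotropic. Units of $R$ have roots of all orders prime to $p$, so we can rescale them to get an action of $I$ on $V_R$. Over $R[1/t]$, the eigenspaces are constant by Step 1, and of rank one because $I$ is Lagrangian. Since $R$ is factorial, we obtain
\begin{equation}\label{e6}
V_R=\bigoplus_\psi R\,t^{n_\psi}w_\psi.
\end{equation}
Here $\psi$ runs through the characters of $I$, $n_\psi\in\Z^c$, and $(w_\psi)$ is a basis of $V_0$.

\emph{Step 3: a global flag.} Fix a basis $e_1,\dots,e_\chi$ of $V_0$. In the local basis given by \eqref{e6}, each coordinate of $e_1\wedge\dots\wedge e_i$ is a constant times a Laurent monomial. So these coordinates generate a monomial fractional ideal. After a log modification, these ideals are invertible for all $i$.

The constant flag then extends to a flag of subbundles of $V$, whose graded pieces are the line bundles of boundary divisors. This proves the first assertion.

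Over a trait of type $v$, \eqref{e6} defines a filtration of $V_0$ by the integers $\langle n_\psi,v\rangle$. This filtration and the constant flag have a common splitting. Hence $\ch(V)$ is the class of the function $v\mapsto\sum_\psi e^{-\langle n_\psi,v\rangle}$.

\emph{Step 4: the exponents.} Work over a trait of type $v$. For a section $\theta$ over $K$, put
\begin{align*}
\val_\phi(\theta)&=\min_m(\ord\theta_m-\phi_v^*(-m)),\\
\val_q(\theta)&=\min_m(\ord\theta_m-q_v^*(-m)).
\end{align*}
These are the minima over $x$ of \eqref{e2} and of its analogue with $q_v$ in place of $\phi_v$. The lattice $V\otimes\sO$ is defined by $\val_\phi\ge0$, and $\val_\phi$ takes integer values. So $\val_\phi(w_\psi)=-\langle n_\psi,v\rangle$.

An element of the theta group transforms $q_v$ into another quadratic solution of \eqref{e1}. It therefore changes $\val_q$ by a constant, which is zero if the element has finite order. Constant matrices of finite order in the theta group permute the lines $kw_\psi$ transitively. Hence $c_v=\val_q(w_\psi)$ does not depend on $\psi$.

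The subgroup $H\cap T(R)$ of $I$ is dual to $M/\Lambda$. So the Fourier series of $w_\psi$ is supported on a single coset $-m_\psi+\Lambda$, and each coset occurs equally often. By periodicity of $\epsilon_v$,
\[-\langle n_\psi,v\rangle=c_v-\epsilon_v(m_\psi).\]
With Step 3, this gives \eqref{e5}.
\end{proof}

\subsection{Proof of Theorem \ref{t3}} We first prove a) under an additional hypothesis, together with a statement needed in \S\ref{s5}.

\begin{prop}\label{p2} Let $X$ be a smooth model. Suppose that $A$ has a line bundle with $\chi$ prime to $p$. Let $u:S'\to S$ be an admissible alteration such that $\pi':X'=X_{S'}\to S'$ is saturated. Then:

a) $u_*\ch(R\pi'_*\sF)\in\bar L^*(S)$ for all $\sF\in\Pic X$;

b) Theorem \ref{t3} a) holds for $X$.
\end{prop}

\begin{proof} Put $c(\sF)=u_*\ch(R\pi'_*\sF)$. By Riemann--Roch \cite[Th. 18.3]{fulton},
\begin{equation}\label{e7}
c(\sF)=u_*\big(\Td(S')^{-1}\pi'_*(e^{c_1(\sF)}\cap\Td(X'))\big),
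\end{equation}
where $\Td(X')$ is $[X']$ plus terms of lower dimension. In particular, $c$ is a polynomial function on $\Pic X$.

Call $\sL$ \emph{good} if it is relatively ample, $\chi(\sL)$ is prime to $p$, and $R^i\pi'_*\sL=0$ for $i>0$. Choose $\sL_0\in\Pic X$ with $\chi(\sL_0)$ prime to $p$, and a relatively ample $\sL_1$. Given $\sF$ and integers $a,b$, the bundle $\sL_0\otimes(\sF^a\otimes\sL_0^b\otimes\sL_1^n)^p$ is good for $n\gg0$. So good bundles are Zariski dense in the group generated by $\sF,\sL_0,\sL_1$.

Let $\sL$ be good, with class $D$, and put $\kappa=c_1(\operatorname{Lie}G)/2$. Riemann--Roch over the interior shows that $c_1(\pi'_*\sL)/\chi(D)$ and $u^*(\tau(D)+\kappa)$ differ by a boundary divisor. By Proposition \ref{p1} and Lemma \ref{l1},
\begin{equation}\label{e8}
e^{-\tau(D)-\kappa}c(\sL)\in PP^*(S).
\end{equation}
This gives a), by density.

Apply \eqref{e8} to $\sL^n$, for $n$ large and prime to $p$. Since $\tau(nD)=n\tau(D)$, the left side is a polynomial in $n$, so all its coefficients lie in $PP^*(S)$. By \eqref{e7}, the coefficient of $n^{g+i}$ in codimension $i$ is
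\[\frac{\deg u}{(g+i)!}\,\pi_*\big((D-\pi^*\tau(D))^{g+i}\big).\]
Thus $\chi(D)^j\pi_*((D-\pi^*\tau(D))^j)\in PP^*(S)$ for all $j$ and all good $D$. This expression is polynomial in $D$, so b) follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} a)] We may assume that $X$ is smooth. Subtracting $\pi^*\tau(D)$ from $D$, we may also assume that $\tau(D)=0$.

Let $\pi^\sharp:X^\sharp\to S$ be a smooth model of $A\times A^\vee$ which maps to $X$. The Poincar\'e bundle has $\chi=\pm1$, so Proposition \ref{p2} applies to $X^\sharp$. Let $D'\in CH^1(X^\sharp)$ extend the pull-back of a relatively ample symmetric class on $A^\vee$, trivial along the zero section.

By \eqref{e3}, $\tau(D+nD')$ vanishes on $S^\circ$ for $n\ne0$, so it is a boundary class. Hence $\pi^\sharp_*((D+nD')^i)\in PP^*(S)$ for all $i$ and all $n\ne0$. Extracting the coefficient of $n^g$, we find
\[g!\,\chi(D')\,\pi_*D^j=\pi^\sharp_*(D^jD'^g)\in PP^*(S),\]
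where $\chi(D')$ is computed on $A^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} b)] Let $D=c_1(\sL)$. Apply Proposition \ref{p1} to $V_n=\pi_*\sL^n$, for $n$ large and prime to $p$. This replaces $\Lambda\subset M$ by $n\Lambda$, and $\epsilon_v(m)$ by $n\epsilon_v(m/n)$.

Take the part of degree $i$, divide by $n^{g+i}\chi(D)$, and let $n\to\infty$. By Riemann--Roch, the classes tend to the part of degree $i$ of $\beta(D)$. The functions are Riemann sums, and tend to $\frac1{i!}\int(-\epsilon_v)^i\,dm$. These limits are taken in finite-dimensional spaces, so they are compatible with passing from a function to its class. The limit function has rational coefficients, since it takes rational values at rational $v$.
\end{proof}

\begin{cor}\label{c1} For a smooth model $\pi:X\to S$, one has $\pi_*\bar L^*(X)\subseteq\bar L^*(S)$.
\end{cor}

\begin{proof} After a log modification of $X$, we have $\bar L^*(X)=L^*(X)$. This algebra is spanned by the $D^j$ with $\chi(D)\ne0$, and Theorem \ref{t3} a) applies.
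\end{proof}

\subsection{Proof of Corollary \ref{c4}}\label{s4.3} After a log modification, $PP^*(X)[\theta]$ is spanned by the powers of the classes $D=\theta+\Delta$, with $\Delta$ a boundary $\Q$-divisor. By \eqref{e3}, $\tau(D)$ is a boundary class. So Theorem \ref{t3} a) gives $\pi_*D^j\in PP^*(S)$.\qed

\medskip
Conjecture 1 of \cite{bfim} is the same assertion for a flat morphism of smooth toroidal stacks $\bar\pi:\overline{\mathcal X}_g\to\overline{\mathcal A}_g$. To deduce it, add a full level structure of order $n\ge3$ prime to $p$, and refine the cone decompositions. This gives a pair $S$, equivariant under the level group and proper over $\overline{\mathcal A}_g$, and a smooth model $X/S$ mapping to $\overline{\mathcal X}_g$ \cite[Ch. IV--VI]{fc}.

Let $\alpha$ be a polynomial in $\theta$ and piecewise polynomial classes. By flatness and Corollary \ref{c4}, the pull-back of $\bar\pi_*\alpha$ to $S$ is the class of a piecewise polynomial function. By averaging, we may take this function invariant under the level group. It then lives on a subdivision of the cone complex of $\overline{\mathcal A}_g$. Direct images under log modifications preserve piecewise polynomial classes \cite{mps}, so $\bar\pi_*\alpha$ is such a class.

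\section{Proof of Theorem \ref{t2}}\label{s5}

\subsection{A vanishing theorem} Let $(X,\sL)$ be as in Lemma \ref{l4}. Fix a trait of type $v$ and a point $y\in A(K)$. Let $\sX$ be a model over $\sO$, given by a periodic polyhedral decomposition of $N_\R$ with vertices in $N$. Assume that the identity and the translation by $y$ extend to morphisms $j_0,j_y:\sX\to X$. Put
\[\sF=j_y^*\sL\otimes j_0^*\sL^{-1}.\]
A subscript $0$ on $\sX$ or $E$ denotes the closed fibre.

\begin{prop}\label{p3} If $y\notin A^1(K)$, then $H^*(\sX_0,\sF)=0$.
\end{prop}

\begin{proof} By Nakayama's lemma, the conclusion is equivalent to $R\Gamma(\sX,\sF)=0$. This condition is unaffected by ramified base change, and by subdivision of the formal model. So we may assume that the decomposition is a triangulation with vertices in $N$, which descends to a triangulation of $N_\R/\Lambda$. Put $r=\dim T$ and $\phi=\phi_v$.

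Lift $y$ to $\tilde y\in\tilde G(K)$, with image $\eta\in N$. If $\eta\in b_v\Lambda$, choose the lift so that $\eta=0$. On the formal cover of $\sX$, the bundle $\sF$ becomes
\[\rho^*\mathcal Q\otimes\sO\big(\phi(\cdot+\eta)-\phi\big),\qquad \mathcal Q=t_{\rho(\tilde y)}^*\sM\otimes\sM^{-1}.\]
The two shifts by $m_\lambda$ cancel, so the action of $\Lambda$ preserves $T$-weights.

\emph{A cellular spectral sequence.} For a simplex $\delta$, let $i_\delta:U_\delta\to\sX_0$ be the corresponding open chart. It is the union of the orbits attached to the faces of $\delta$. Summing over the simplices of $N_\R/\Lambda$, we get a complex of sheaves
\[0\to\bigoplus_{\dim\delta=0}i_{\delta!}\Z\to\dots\to\bigoplus_{\dim\delta=r}i_{\delta!}\Z\to\Z\to0.\]
It is exact, because its stalks compute the compactly supported cohomology of open stars in the oriented manifold $N_\R/\Lambda$. Applying $\operatorname{Ext}(-,\sF)$ gives
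\[E_1^{i,j}=\bigoplus_{\dim\delta=r-i}H^j(U_\delta,\sF)\Rightarrow H^{i+j}(\sX_0,\sF).\]
We show that $E_2=0$, one weight $m\in M$ at a time.

Put $\mathcal Q_m=(\mathcal Q\otimes\sO_m)|_{E_0}$ and
\[h(x)=\phi(x)-\phi(x+\eta)-\langle m,x\rangle.\]
This function is affine on simplices and takes integer values at vertices. For a simplex $\delta$ of $N_\R$, the chart $U_\delta$ is affine over $E_0$. The part of weight $m$ of $H^j(U_\delta,\sF)$ is therefore
\[(z^a\sO/z^{a+1}\sO)\otimes H^j(E_0,\mathcal Q_m),\qquad a=\max_\delta h.\]
Restriction to a face is an isomorphism if the maximum is unchanged, and is zero otherwise.

Let $N_a$ be the subcomplex of $N_\R$ formed by the simplices on which $h\le a$. We conclude that the part of weight $m$ of the $j$-th row of $E_1$ is
\begin{equation}\label{e9}
C_\bullet\otimes_{k[\Lambda]}H^j(E_0,\mathcal Q_m),\qquad C_\bullet=\bigoplus_{a\in\Z}C_\bullet(N_a,N_{a-1};k).
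\end{equation}
The complex $C_\bullet$ has the simplices as a basis. It is thus a bounded complex of free $k[\Lambda]$-modules.

Since $\chi(\sL)=1$, we can write $m=m_\lambda$. Put $\xi=\eta+b_v\lambda$. By \eqref{e1},
\[h(x)=\phi(x)-\phi(x+\xi)+\text{constant}.\]

\emph{First case: $\xi\ne0$.} As $\phi$ is convex, $h$ is non-increasing in the direction $\xi$. Moreover, $h$ differs by a bounded function from the affine function $q_v(x)-q_v(x+\xi)$, which decreases strictly in that direction.

So the open set $\{h<a+\frac12\}$ is stable under $\R_{\ge0}\xi$, and contains a half-space into which each of its compact subsets can be pushed. It therefore has the homology of a point. It also retracts by deformation onto $N_a$: in each simplex, move linearly towards the face spanned by the vertices where $h\le a$.

Hence $C_\bullet$ is acyclic. Being bounded and free, it is contractible, and \eqref{e9} is acyclic.

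\emph{Second case: $\xi=0$.} By our choice of $\tilde y$, we have $\eta=0$, $m=0$ and $\tilde y\in\tilde G(\sO)$. Now $h=0$, and \eqref{e9} computes the group homology $H_*(\Lambda,H^j(E_0,\mathcal Q_0))$. By hypothesis, the reduction $y_0\in\tilde G(k)$ of $\tilde y$ is not the identity.

If $\rho(y_0)\ne0$, then $\mathcal Q_0$ is algebraically trivial but not trivial, as $\sM$ is principal. It then has no cohomology.

Otherwise $y_0\in T(k)$ and $\mathcal Q_0$ is trivial. Translations act trivially on $H^j(E_0,\sO_{E_0})$, so $\Lambda$ acts on this space by the character $\lambda\mapsto m_\lambda(y_0)^{\pm1}$. This character is nontrivial because $\Lambda=M$. So the group homology vanishes.
\end{proof}

\subsection{The class of a graph} Let $f:X\to Y$ be as in Theorem \ref{t2}, with $X,Y$ models of $A,B$.

We first enlarge $B$ so that Lemma \ref{l4} applies. By Zarhin's trick \cite[IX.1]{mb}, $B_1=(B\times B^\vee)^4$ has a principal polarisation $\lambda_1$. Let $P$ be the corresponding Poincar\'e bundle on $B_1\times B_1$. Let $\sum_{i\le j}c_{ij}x_ix_j$ be the quadratic form of the lattice $E_8$.

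On $B^\sharp=B_1^8$, the bundle $\bigotimes_{i\le j}(p_i,p_j)^*P^{c_{ij}}$ induces $\lambda_1$ tensored with the Gram matrix of $E_8$. It is therefore relatively ample, with $\chi=1$. Write $B^\sharp=B\times B'$, and let $d$ be the relative dimension of $B^\sharp$. By Lemma \ref{l2}, $B'$ has a model $Y'$. Let $(Y_0,\sL)$ be given by Lemma \ref{l4} for $B^\sharp$.

Let $W$ be a smooth log modification of the product of the models $X,Y,Y'$. It comes with projections $q_1:W\to X$ and $q_2:W\to Y$. By Lemma \ref{l2} a), $q_2$ is itself a toroidal model over the pair $Y$. Let $\Gamma\subset W$ be the closure of the graph of $(f,0):A\to B^\sharp$. It is irreducible of codimension $d$.

\begin{prop}\label{p4} $[\Gamma]\in\bar L^*(W)$.
\end{prop}

\begin{proof} Define $y:W^\circ=A\times B^\sharp\to B^\sharp$ by $y(x,x')=x'-(f(x),0)$. It is smooth, and its zero locus is $\Gamma\cap W^\circ$. Since $fq_1$ is defined on all of $W$, we have $y\in B^\sharp(W)^{\log}$.

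Let $\sY\to W$ be a smooth log modification of the base change of $Y_0$, with projection $j_0:\sY\to Y_0$. As $B^\sharp(\sY)^{\log}$ is a group, we may choose $\sY$ so that $j_0+y$ extends to a morphism $j_y:\sY\to Y_0$. Put $\sF=j_y^*\sL\otimes j_0^*\sL^{-1}$.

Choose an admissible alteration $u:W'\to W$ such that $\pi':\sY_{W'}\to W'$ is saturated. Put $\mathcal K=R\pi'_*\sF$. This is a perfect complex whose formation commutes with base change. By Proposition \ref{p2} a),
\[u_*\ch_d(\mathcal K)\in\bar L^*(W).\]

We claim that $\mathcal K$ is supported on $u^{-1}(\Gamma)$. Let $w$ be a closed point of its support, and choose a trait centred at $w$. It gives a point $(x,x')\in(A\times B^\sharp)(K)$ which reduces to $u(w)$. By Lemma \ref{l3} and Proposition \ref{p3}, $y(x,x')$ lies in $(B^\sharp)^1(K)$. Translation by such a point does not change reductions in $W$, as one sees on the formal uniformisation. So $(x,(f(x),0))$ also reduces to $u(w)$, and $u(w)\in\Gamma$.

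The localised Chern character \cite[\S 18.1]{fulton} now lifts $\ch_d(\mathcal K)$ to a class supported on $u^{-1}(\Gamma)$. For dimension reasons, its direct image in the Chow group of $\Gamma$ is a multiple of $[\Gamma]$.

The multiple can be read off over $W^\circ$, where $u$ is finite and flat. There, up to a twist from the base, $\sF$ is the pull-back by $y$ of the Poincar\'e bundle. So $\mathcal K$ is the pull-back by $u$ of a line bundle on $\Gamma\cap W^\circ$, placed in degree $d$. Therefore
\[u_*\ch_d(\mathcal K)=(-1)^d\deg(u)\,[\Gamma].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}] The map $q_1:\Gamma\to X$ is birational, and $q_2=fq_1$ on $\Gamma$. So, for $\alpha\in\bar L^*(X)$,
\[f_*\alpha=q_{2*}(q_1^*\alpha\cdot[\Gamma]).\]
By Proposition \ref{p4}, the class in parentheses lies in $\bar L^*(W)$. Corollary \ref{c1}, applied to the model $q_2$, gives $f_*\alpha\in\bar L^*(Y)$.
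\end{proof}

\section{Remarks and questions}

\begin{rks}\label{r1} 1) The strata are needed in Theorem \ref{t2}, even in relative dimension $0$. Let $S$ be a complex projective K3 surface. Then $L^2(S)$ is one-dimensional \cite{bv}, so there is a point $s$ with $[s]\notin L^2(S)$. Take for $\partial S$ two smooth curves which meet transversally and pass through $s$. The blow-up $f:X\to S$ of $s$ is a toroidal model of the zero abelian scheme. Its exceptional divisor $\Delta$ satisfies $f_*\Delta^2=-[s]$.

2) A semi-stable model which is not toroidal will not do. Let $Z$ be a very general complex curve of genus $3$, embedded in its Jacobian $J$. Modulo algebraic equivalence, $-1$ acts trivially on $L^*(J)$. So $[Z]\notin L^*(J)$, by Ceresa's theorem \cite{ceresa}.

Take $S=(\bP^1,\{0\})$ and $Y=J\times\bP^1$. Let $f:X\to Y$ be the blow-up of $Z\times\{0\}$, with exceptional divisor $\Delta$. Then $X\to S$ is semi-stable, and has the same interior as $Y$. But $f_*\Delta^3=[Z\times\{0\}]$ is not in $\bar L^*(Y)$, as one sees by pushing forward to $J$.
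\end{rks}

\begin{qn} Theorem \ref{t1} allows mixed characteristic, but Theorems \ref{t2} and \ref{t3} are proved only over an algebraically closed field. Do they hold over $\Z$? Our argument needs the degree of a polarisation to be invertible on the whole base, through Proposition \ref{p1}.
\end{qn}

\end{document}
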